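\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{properties}[theorem]{Properties}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title[possible decomposability spectra]
{The possible decomposability spectra of ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the decomposability spectra of ultrafilters in one model of set theory.

\begin{theorem}\label{main}
If ZFC is consistent with an extendible cardinal, then ZFC+GCH is consistent with the following statement. A set $K$ of infinite cardinals equals $\{\lambda\mid D\text{ is $\lambda$-decomposable}\}$ for some ultrafilter $D$ if and only if

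(A1) $\sup X\in K$ for every nonempty $X\subseteq K$,

(A2) $\lambda^+\in K$ implies $\lambda\in K$, and

(A3) $\lambda\in K$ implies $\cf\lambda\in K$.
\end{theorem}

The three conditions are necessary in ZFC below $\aleph_{\omega_1}$. Under GCH they are necessary up to $\aleph_{\omega_1\cdot\omega+\omega_1}$, and this bound is sharp. Corollaries \ref{app1} and \ref{app2} draw consequences for topological spaces and for logics.
\end{abstract}

\maketitle

Let $D$ be an ultrafilter over a set $I$, and let $\lambda$ be an infinite cardinal. We call $D$ \emph{$\lambda$-decomposable} when some function $f:I\to\lambda$ takes $\lambda$ distinct values on each member of $D$. These cardinals $\lambda$ form the \emph{decomposability spectrum} $K_D$, and a \emph{spectrum} is any set of the form $K_D$. A set satisfying (A1)--(A3) will be called \emph{admissible}. The least admissible set containing a cardinal $\theta$ is finite; we denote it by $\cl(\theta)$.

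Lipparini \cite{L1} raised the question of which sets are spectra, and used pcf theory to restrict the possibilities. The two-element case goes back to Silver \cite{Si}. Theorem \ref{main} shows that, below the first inaccessible cardinal, ZFC+GCH imposes no restriction beyond admissibility. In its model every cardinal $\theta$ carries a uniform ultrafilter with the finite spectrum $\cl(\theta)$. Other spectra there include $\{\aleph_0\}\cup\{\aleph_\alpha\mid\omega\le\alpha\le\omega^2+2\}$.

In the other direction, Theorem \ref{nec} shows that admissibility is necessary on a long initial segment of the cardinals. This needs a further restriction: in ZFC, every uniform ultrafilter over $\aleph_{\omega_1+1}$ is $\aleph_1$-decomposable. On that segment the question therefore has a complete answer. Higher up, other models have non-admissible spectra (Proposition \ref{sharp}). We do not classify those, and we do not claim that the large cardinal hypothesis is optimal.

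We recall the closest earlier work. By Donder \cite{Do}, spectra have no gaps unless some inner model has a measurable cardinal. Ben-David and Magidor \cite{BM} obtained a uniform ultrafilter over $\aleph_{\omega+1}$ which is $\aleph_n$-decomposable for no $n$ with $0<n<\omega$. Jirattikansakul, Oren and Rinot \cite{JOR} made this global. In their model, for each singular $\lambda$, some uniform ultrafilter over $\lambda^+$ has no member of its spectrum strictly between $\cf\lambda$ and $\lambda$.

Theorem \ref{main} requires such ultrafilters over $\lambda^{+k}$ for all $k<\omega$, with a prescribed spectrum below $\lambda$. This raises a new difficulty. In a Radin extension with collapses in which all singular cardinals lie on the generic club, only finitely many $\lambda^{+k}$ are old successors of $\lambda$. The others come from later points of the club. So the necessary supercompactness measures must be found after collapsing those points, which are not known when the measures on $\lambda$ are chosen. We use a different normal measure at each finite position of the club, and prepare the $n$-th measure for the first $n-1$ points above $\lambda$ (Lemma \ref{top}). The rest of the forcing apparatus is adapted from Radin \cite{Ra}, Foreman and Woodin \cite{FW}, Cummings \cite{Cu} and Gitik \cite{Gi}.

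A uniform ultrafilter over a regular cardinal is \emph{weakly normal} if each regressive function is bounded almost everywhere. A \emph{scale} at a singular $\lambda$ is a sequence $(f_\alpha)_{\alpha<\lambda^+}$, increasing and cofinal modulo bounded sets, in a product $\prod_{i<\cf\lambda}\lambda_i$ of regular cardinals increasing to $\lambda$. A limit ordinal $\delta<\lambda^+$ is \emph{good} if there are a cofinal $A\subseteq\delta$ and $i_0<\cf\lambda$ such that $(f_\alpha(i))_{\alpha\in A}$ is strictly increasing for all $i\ge i_0$. The following facts are known.

\begin{properties}\label{fact}
Let $D$ be an ultrafilter over $I$.

(a) \cite[\S1]{L2} For every function $f$ on $I$, the least value of $|f[X]|$, for $X\in D$, is $1$ or belongs to $K_D$. If $\lambda\in K_D$, then $D$ has a quotient uniform over $\lambda$. The spectrum of a quotient is contained in $K_D$. The set $K_D$ satisfies (A3). If it is nonempty, it has a maximum, and its minimum is $\omega$ or measurable.

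(b) \cite{CC,KP} If $\lambda$ is regular and $\lambda^+\in K_D$, then $\lambda\in K_D$.

(c) \cite[Theorem 1.4]{Us} If $\lambda$ is singular and $\lambda^+,\cf\lambda\in K_D$, then $\lambda\in K_D$.

(d) (See \cite{Pr}.) If $\lambda$ is a limit cardinal and $K_D\cap\lambda$ is unbounded in $\lambda$, then $K_D$ meets $[\lambda,2^\lambda]$. If moreover $\cf\lambda=\omega\in K_D$, then $\lambda\in K_D$.

(e) \cite{Ka} If $\theta\in K_D$ is regular and some infinite cardinal below $\theta$ is not in $K_D$, then $D$ has a weakly normal quotient over $\theta$.

(f) \cite{CFM} If $\lambda$ is singular and $\square^*_\lambda$ holds, then there is a scale at $\lambda$ for which every point of cofinality $>\cf\lambda$ is good.

(g) If $\lambda$ is singular and $\nu=\cf\lambda$, there is a scale at $\lambda$ with this property: whenever $\cf\delta>\nu^{+3}$ and $\delta$ is not good, we have $\sigma<\cf\delta\le\sigma^\nu$ for some singular cardinal $\sigma$ of cofinality $\nu$.
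\end{properties}

For (d), apply (a) to a tuple of decompositions. In the second case, cut the tuple at the value of an $\omega$-decomposition.

Property (g) is a form of Shelah's analysis of good points; compare \cite{MS}. By \cite{Sh} (see \cite[Theorem 2.15 and Lemma 2.19]{AM}), there is a scale such that, whenever $\cf\delta>\nu^{+3}$, the sequence $(f_\alpha)_{\alpha<\delta}$ has an exact upper bound $h$ with $\cf h(i)>\nu$ for all $i$. For each unbounded $B\subseteq\nu$, the true cofinality of $\prod_{i\in B}\cf h(i)$ modulo bounded sets is then $\cf\delta$. If $\cf h(i)$ is eventually equal to $\cf\delta$, then $\delta$ is good. Otherwise $\cf h(i)<\cf\delta$ unboundedly often, and no single value below $\cf\delta$ occurs unboundedly often. The least $\sigma$ such that $\cf h(i)<\sigma$ unboundedly often is then as required.

Part (i) of the next proposition is essentially due to Ketonen \cite{Ke}. Part (ii) adapts Shelah's argument against good scales above a supercompact cardinal.

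\begin{proposition}\label{wn}
Let $D$ be weakly normal over the regular cardinal $\theta$.

(i) If $\rho$ is an infinite cardinal, $\rho^+<\theta$, and almost all $\delta$ have cofinality at most $\rho$, then $\rho^+\in K_D$.

(ii) If $\theta=\lambda^+$ with $\lambda$ singular, and almost all $\delta$ are good for some fixed scale, then $\cf\lambda\in K_D$.
\end{proposition}

\begin{proof}
Every club $C$ is in $D$, since otherwise $\delta\mapsto\sup(C\cap\delta)$ would contradict weak normality. Suppose that cofinal sets $A_\delta\subseteq\delta$ have been chosen. For $\alpha<\delta$, let $\alpha_\delta$ be the least element of $A_\delta$ above $\alpha$. By weak normality, for each $\alpha$ there is $\alpha^*<\theta$ such that $\alpha_\delta<\alpha^*$ for almost all $\delta$.

(i) Take $|A_\delta|\le\rho$, and choose disjoint intervals $J_\xi$, for $\xi<\rho^+$, each of the form $(\alpha,\alpha^*)$. Each $J_\xi$ meets $A_\delta$ for almost all $\delta$. So $\delta\mapsto\sup\{\xi\mid A_\delta\cap J_\xi\neq\emptyset\}$ is a function into $\rho^+$ which is unbounded on every member of $D$.

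(ii) Let $A_\delta$ and $i_\delta$ witness goodness, and suppose that $\cf\lambda\notin K_D$. Then every function into $\cf\lambda$ is bounded almost everywhere. Hence for each $\alpha$ there is $i=i(\alpha)$ such that almost all $\delta$ satisfy
\[
i_\delta\le i,\qquad (\alpha^*)_\delta<\alpha^{**},\qquad
f_{\alpha_\delta}(i)<f_{\alpha^*}(i)<f_{(\alpha^*)_\delta}(i).
\]
Choose a set $S$ of size $\lambda^+$ on which $i(\alpha)$ has a constant value $i$, and such that $\alpha^{**}<\beta$ whenever $\alpha<\beta$ are in $S$. Given such $\alpha<\beta$, take a $\delta$ that works for both. Then
\[
f_{\alpha^*}(i)<f_{(\alpha^*)_\delta}(i)<f_{\beta_\delta}(i)<f_{\beta^*}(i).
\]
This gives $\lambda^+$ distinct ordinals below $\lambda$, which is absurd.
\end{proof}

If $\theta$ is the least weakly inaccessible cardinal, then $\delta\mapsto\cf\delta$ is regressive on a club. So Property \ref{fact}(e) and Proposition \ref{wn}(i) show that the admissible set $\{\omega,\theta\}$ is not a spectrum. A model as in Theorem \ref{main} therefore has no inaccessible cardinals.

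\begin{theorem}\label{nec}
(a) If $\nu$ is regular, $\nu<\aleph_\nu$ and $\aleph_{\nu+1}\in K_D$, then $\nu\in K_D$ and $\aleph_\nu\in K_D$.

(b) Every spectrum contained in $\aleph_{\omega_1}$ is admissible.

(c) Under GCH, every spectrum with maximum at most $\aleph_{\omega_1\cdot\omega+\omega_1}$ is admissible.

(d) If GCH holds and $\square^*_\lambda$ holds for all singular $\lambda$, then every spectrum is admissible.
\end{theorem}

\begin{proof}
Call a singular $\lambda$ \emph{exceptional} if $\lambda^+\in K_D$ and $\cf\lambda\notin K_D$. If no cardinal is exceptional, then (A2) follows from Properties \ref{fact}(b),(c). In cases (b)--(d), condition (A1) then follows from Property \ref{fact}(d). In cases (b) and (c) we have $\omega\in K_D$ for nonprincipal $D$, so no cardinal of countable cofinality is exceptional. This proves (b).

Let $\lambda$ be exceptional and let $\nu=\cf\lambda$. Take a weakly normal quotient of $D$ over $\lambda^+$. By Property \ref{fact}(b), $\nu^{+4}\notin K_D$. So by Proposition \ref{wn}, for any scale, almost every $\delta$ has cofinality $>\nu^{+3}$ and is not good. Property \ref{fact}(f) now gives (d).

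By Property \ref{fact}(g), for almost every $\delta$ there is a singular $\sigma<\lambda$ of cofinality $\nu$ with $\sigma<\cf\delta\le\sigma^\nu$. No such $\sigma$ exists if $\lambda=\aleph_\nu$. With Property \ref{fact}(c), this proves (a).

In case (c), let $\lambda$ be the least exceptional cardinal. Then $\lambda=\aleph_{\omega_1\cdot n}$ for some $n<\omega$, and there are only finitely many candidates for $\sigma$. By GCH, one of them satisfies $\cf\delta=\sigma^+$ almost everywhere. Proposition \ref{wn}(i) gives $\sigma^{++}\in K_D$, hence $\sigma^+\in K_D$. So $\sigma$ is exceptional, a contradiction.
\end{proof}

The converse half of Theorem \ref{main} reduces to a statement about single blocks $\lambda,\lambda^+,\dots,\lambda^{+k}$.

\begin{proposition}\label{sums}
Assume that GCH holds and that there are no inaccessible cardinals. Suppose that for every singular $\lambda$, every $k<\omega$ and every uniform ultrafilter $E$ over $\cf\lambda$, there is an ultrafilter $D^*$ with
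\[
\{\lambda,\dots,\lambda^{+k}\}\subseteq K_{D^*}\subseteq K_E\cup\{\lambda,\dots,\lambda^{+k}\}.
\]
Then every admissible set is a spectrum.
\end{proposition}

\begin{proof}
Let $K$ be admissible. The empty set is the spectrum of a principal ultrafilter, so assume $K\ne\emptyset$. Consider a sum $D=\sum_E D_i$; thus $X\in D$ when $\{y\mid(i,y)\in X\}\in D_i$ for $E$-almost all $i$. Clearly $K_D$ includes $K_E$, and it contains each cardinal that lies in $K_{D_i}$ for almost all $i$.

We check that if $K_E$ and all the $K_{D_i}$ are contained in $K$, then so is $K_D$. Let $\rho\notin K$ be an infinite cardinal. Then $\rho^+\notin K$, and $K\cap\rho$ has a maximum $\sigma<\rho$. Let $f$ be a function into $\rho$. By Property \ref{fact}(a), the function $f(i,-)$ maps a member of $D_i$ into a set $R_i\subseteq\rho$ of size at most $\sigma$. The function $i\mapsto R_i$ has at most $\rho^+$ values, so it has at most $\sigma$ values on some member of $E$. Hence $f$ has at most $\sigma$ values on some member of $D$, and $\rho\notin K_D$.

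Now argue by induction on $\max K$. If $\max K=\aleph_k$ with $k<\omega$, use any uniform ultrafilter over $\aleph_k$. Otherwise $\max K=\lambda^{+k}$ with $\lambda$ singular, and $\nu=\cf\lambda\in K$. By induction there is $E$ with spectrum $K\cap\nu^+$, and we may take it uniform over $\nu$. Let $(\sigma_i)_{i<\nu}$ be infinite cardinals increasing to $\lambda$, and let $D_i$ have spectrum $K\cap\sigma_i^+$. The spectrum of $D'=\sum_ED_i$ lies between $K\cap\lambda$ and $K$. Hence the product $\sum_{D'}D^*$ has spectrum exactly $K$.
\end{proof}

We now define the forcing, assuming GCH. Let $U$ be a normal measure on $\lambda$ and let $n<\omega$. Consider the functions $g$ with $g(\beta)\in\Col(\beta^{+(n+4)},{<}\lambda)$ for inaccessible $\beta<\lambda$. An \emph{$n$-guide} for $U$ is the set of all such $g$ that represent members of some fixed filter generic over $\mathrm{Ult}(V,U)$. Guides exist, since the collapse in the ultrapower is $\lambda^+$-closed and has only $\lambda^+$ maximal antichains there.

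We define \emph{points} $a$ by recursion on an inaccessible cardinal $\kappa_a$. Each point has a \emph{position} $n_a<\omega$, and we put $\rho_a=\kappa_a^{+(n_a+4)}$. A \emph{successor point} is a pair $(\kappa_a,n_a)$ with $n_a\ge1$. A \emph{limit point} has position $0$ and is an object
\[
v=\bigl(\kappa_v,\ (U_v^n,\Gamma_v^n)_{n<\omega},\ (W_v^\xi)_{\xi<o(v)}\bigr),\qquad o(v)<\kappa_v^{++},
\]
where $U^n_v$ is a normal measure on $\kappa_v$ and $\Gamma^n_v$ is an $n$-guide for it. Let $v|\xi$ be the result of keeping only those $W^\zeta_v$ with $\zeta<\xi$. We require that
\begin{itemize}
\item $W_v^\xi$ is a $\kappa_v$-complete ultrafilter over $V_{\kappa_v}$ concentrating on limit points;
\item the identity represents $v|\xi$ in its ultrapower;
\item the map $a\mapsto\kappa_a$ sends $W_v^\xi$ to $U^0_v$.
\end{itemize}
The \emph{measures of $v$} are the $W_v^\xi$ and, for $n\ge1$, the copy of $U_v^n$ on the successor points of position $n$. A set is \emph{$v$-large} if it belongs to all of them. We also use a dummy point $b_0$ of position $0$, with $\kappa_{b_0}=\omega$, which serves only as a lower end.

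Let $\HH_v$ consist of the functions $h$ whose domain is a $v$-large set of points, and for which there are $g_n\in\Gamma^n_v$ with $h(a)=g_{n_a}(\kappa_a)$ for all $a\in\dom h$. Write $h'\le h$ if $\dom h'\subseteq\dom h$ and $h'(a)\supseteq h(a)$ for all $a\in\dom h'$.

\begin{lemma}\label{H}
Let $v$ be a limit point and let $\lambda=\kappa_v$.

(a) Any family $h_s\in\HH_v$, for $s\in V_\lambda$, has a \emph{diagonal bound} $h\in\HH_v$: if $a\in\dom h$ and $s\in V_{\kappa_a}$, then $a\in\dom h_s$ and $h(a)\supseteq h_s(a)$. In particular, any fewer than $\lambda$ members of $\HH_v$ have a lower bound.

(b) Given dense open sets $\Delta_a\subseteq\Col(\rho_a,{<}\lambda)$, there is $h\in\HH_v$ with $h(a)\in\Delta_a$ for all $a\in\dom h$.

(c) Let $\xi<o(v)$. If $h\in\HH_v$, then $h\res V_{\kappa_a}\in\HH_a$ for $W^\xi_v$-almost all $a$. If $g_a\in\HH_a$ for $W_v^\xi$-almost all $a$, then some $g\in\HH_{v|\xi}$ satisfies $g_a=g\res V_{\kappa_a}$ almost everywhere. If $B\in W_v^\xi$ and $\xi<\zeta<o(v)$, then for $W_v^\zeta$-almost all $a$ the set $B\cap V_{\kappa_a}$ belongs to some $W_a^{\xi'}$.
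\end{lemma}

\begin{proof}
(a) The map $a\mapsto\kappa_a$ represents $\lambda$ in each measure of $v$, so the measures are closed under diagonal intersections. Also, any $\lambda$ conditions from the generic filter of a guide form a set in the ultrapower. Their union therefore lies in that filter.

(b) At most $\beta^{++}$ points $a$ have $\kappa_a=\beta$, and the collapses are $\beta^{+4}$-closed. So we may assume that $\Delta_a$ depends only on $\kappa_a$ and $n_a$. Now use the genericity of the guides.

(c) Let $i$ be the ultrapower embedding by $W_v^\xi$, or by $W_v^\zeta$ for the last statement. Then $i(X)\cap V_\lambda=X$ for all $X\subseteq V_\lambda$. Apply \L o\'s's theorem, using the fact that the identity represents $v|\xi$, respectively $v|\zeta$.
\end{proof}

Let $b$ and $v$ be points with $\kappa_b<\kappa_v$. A condition in $\PP(b,v)$ is a sequence
\[
p=\langle c_0,(a_1,h_1),c_1,\dots,c_{r-1},(a_r,h_r)\rangle,\qquad r\ge1,
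\]
where $a_r=v$ and we put $a_0=b$. We require the following, for $1\le i\le r$.
\begin{itemize}
\item $a_i$ is a point, $\kappa_{a_{i-1}}<\kappa_{a_i}$, and $c_{i-1}\in\Col(\rho_{a_{i-1}},{<}\kappa_{a_i})$.
\item If $a_i$ is a successor point, then $n_{a_i}=n_{a_{i-1}}+1$ and $h_i=\emptyset$.
\item If $a_i$ is a limit point, then $h_i\in\HH_{a_i}$, and $(a_{i-1},c_{i-1})\in V_{\kappa_a}$ for all $a\in\dom h_i$.
\end{itemize}
When writing down a condition, we tacitly delete from $\dom h_i$ the points that violate the last requirement. We write $c^p_{a_i}=c_i$ and $h^p_{a_i}=h_i$. Let $q\le p$ if
\begin{itemize}
\item each point $a$ of $p$ occurs in $q$, with $c_a^q\supseteq c^p_a$ and $h^q_a\le h^p_a$ whenever these are defined;
\item if $a$ is a new point of $q$, and $a'$ is the first point of $p$ above it, then $a\in\dom h^p_{a'}$, $c^q_a\supseteq h^p_{a'}(a)$ and $h^q_a\le h^p_{a'}$.
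\end{itemize}
The extension is \emph{direct} if it has no new points.

Nothing can be inserted immediately before a successor point. Immediately before a limit point $a_i$ we can insert any successor point of $\dom h_i$ that has the right position. We can also insert any limit point $a\in\dom h_i$ with $h_i\res V_{\kappa_a}\in\HH_a$.

We have $|\PP(b,v)|\le\kappa_v^+$. Conditions that differ only in $h_r$ are compatible, so $\PP(b,v)$ is $\kappa_v^+$-c.c. The direct extension order is $\rho_b$-closed. The conditions containing an intermediate point $a$ form an open set isomorphic to $\PP(b,a)\times\PP(a,v)$. If $a$ occurs in a generic filter $G$, we denote the two induced filters by $G_a$ and $G^a$.

\begin{lemma}\label{prikry}
(a) Every condition in $\PP(b,v)$ has a direct extension deciding any given statement $\varphi$.

(b) Let $\kappa_b<\kappa_a<\kappa_v$ and $\eta<\rho_a$, and let $\varphi_\gamma$, for $\gamma<\eta$, be statements of the forcing language of $\PP(b,v)$. Every condition in $\PP(a,v)$ has a direct extension $q$ for which there is $\Phi\subseteq\PP(b,a)\times\eta$ with the following property. Whenever $a$ occurs in the generic filter $G$ and $q\in G^a$, the statement $\varphi_\gamma$ holds if and only if $(t,\gamma)\in\Phi$ for some $t\in G_a$.
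\end{lemma}

\begin{proof}
Part (b) follows from (a) for conditions of $\PP(a,v)$ of the same length. Indeed, by closure a single direct extension $q$ decides all the statements ``$t$ forces $\varphi_\gamma$'', for $t\in\PP(b,a)$ and $\gamma<\eta$. Let $\Phi$ record those decided positively.

We prove (a), for all $b$, by induction on $\kappa_v$ and then on the length $r$. If $r>1$, apply (b) to the part above $a=a_1$. Then apply the induction hypothesis in $\PP(b,a)$ to the statement that $(t,0)\in\Phi$ for some $t\in G_a$. If $r=1$ and $v$ is a successor point, every extension is direct. So let $p=\langle c,(v,h)\rangle$, with $v$ a limit point.

A \emph{stem} is a condition with its last pair deleted; stems belong to $V_{\kappa_v}$. A stem $s$ is \emph{positive} if some $s\cat(v,g)$ forces $\varphi$, and \emph{negative} if some $s\cat(v,g)$ forces $\neg\varphi$. In either case it is \emph{decisive}. By Lemma \ref{H}(a), there is $h^1\le h$ such that $s\cat(v,h^1)$ decides $\varphi$ for every decisive $s$. Since $|\PP(b,a)|<\rho_a$, Lemma \ref{H}(b) gives $h^2\le h^1$ with this property: if $a\in\dom h^2$, $t\in\PP(b,a)$, and $t\cat d$ is decisive for some $d\supseteq h^2(a)$, then $t\cat h^2(a)$ is decisive.

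\smallskip
\emph{Claim.} Let $s$ be a stem. Suppose that some measure of $v$ contains a set $B\subseteq\dom h^2$ such that, for each $a\in B$, some $s_a=s\cat(a,g_a)\cat h^2(a)$ is a positive stem. Then $s$ is positive. The same holds with ``negative'' in place of ``positive''.
\smallskip

It suffices to find $g^*\le h^2$ such that every $q\le s\cat(v,g^*)$ has an extension below $s_a\cat(v,h^1)$, for some $a\in B$.

First suppose that the measure concentrates on successor points of position $n$. Obtain $g^*$ from $h^2$ by deleting the points of position $n$ that are not in $B$. Given $q$, extend it so that the last point of $s$ (or $b$, if $s$ has none) is immediately followed by a successor point $a$. Then $a\in B$, and the extension is below $s_a\cat(v,h^1)$.

Now suppose that the measure is $W^\xi_v$. By Lemma \ref{H}(c) we may shrink $B$ so that $g_a=g\res V_{\kappa_a}$ for all $a\in B$, where $g\in\HH_{v|\xi}$. Let $B_0$ consist of the successor points of $\dom g$, together with those limit points $a\in\dom g$ for which $g\res V_{\kappa_a}\in\HH_a$. Let $B_1$ consist of the limit points $a$ such that $B\cap V_{\kappa_a}$ belongs to some $W_a^{\xi'}$. By Lemma \ref{H}(c), the set $B_0\cup B\cup B_1$ is $v$-large. Choose $g^*\le h^2$ with domain inside this set, and with $g^*(a)\supseteq g(a)$ whenever both are defined.

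Given $q\le s\cat(v,g^*)$, let $a$ be its first point above $s$ that lies in $B\cup B_1\cup\{v\}$. If $a\notin B$, Lemma \ref{H}(c) lets us insert a member of $B$ immediately before $a$. So we may assume $a\in B$. The points of $q$ between $s$ and $a$ lie in $B_0$. Hence, for each limit point $a'$ among these points and $a$ itself, we can strengthen $h^q_{a'}$ to lie below $g\res V_{\kappa_{a'}}$. The result is below $s_a\cat(v,h^1)$. This proves the Claim.

For each stem $s$ that is not decisive, let $A_s$ be the set of those $a\in\dom h^2$ for which no $s\cat(a,g)\cat h^2(a)$ is a decisive stem. By the Claim, $A_s$ is $v$-large. Let $h^3$ be the restriction of $h^2$ to the diagonal intersection of the sets $A_s$. Take a shortest $q\le\langle c,(v,h^3)\rangle$ that decides $\varphi$.

If $q$ is not a direct extension, write $q=s\cat(a,g)\cat d\cat(v,h')$. Then $s\in V_{\kappa_a}$ and $d\supseteq h^2(a)$, so $s\cat(a,g)\cat h^2(a)$ is decisive. By the definition of $h^3$, the stem $s$ is decisive too. Thus $s\cat(v,h^3)$ is a shorter extension deciding $\varphi$, a contradiction.
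\end{proof}

\begin{lemma}\label{card}
Let $v$ be a limit point and let $G$ be generic for $\PP(b_0,v)$. Let $C$ consist of $b_0$ and the points other than $v$ that occur in $G$.

(a) The set $\{\kappa_a\mid a\in C\}$ is closed and unbounded in $\kappa_v$, and its limit ordinals correspond exactly to the limit points in $C$. Each $a\in C$ has an immediate successor $a^+\in C$, of position $n_a+1$. Moreover $V[G_{a^+}]=V[G_a][L_a]$, where $L_a$ is generic for $\Col(\rho_a,{<}\kappa_{a^+})^V$.

(b) For $a\in C$, every subset of $\kappa_a$ in $V[G]$ belongs to $V[G_a]$.

(c) $V[G]$ satisfies GCH. Its infinite cardinals below $\kappa_v$ are the cardinals of $V$ in the intervals $[\kappa_a,\rho_a]$, for $a\in C$. All cardinals $\ge\kappa_v$ are preserved.
\end{lemma}

\begin{proof}
(a) Successor points can be inserted arbitrarily high below any limit point, and nothing can then be inserted immediately before them. For closure, suppose that $\gamma<\kappa_v$ is not $\kappa_a$ for any point $a$ of a condition. Delete the points $a$ with $\kappa_a\le\gamma$ from the domain of the first $h_i$ above $\gamma$. The resulting condition forces that $\gamma$ is not a limit of the set.

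(b) This follows from Lemma \ref{prikry}(b).

(c) The filter $G_a$ is generic for a $\kappa_a^+$-c.c.\ forcing of size at most $\kappa_a^+$. Hence in $V[G_a][L_a]$ the cardinals of $V$ in $(\kappa_a,\rho_a]$ survive, $\kappa_{a^+}$ is the successor of $\rho_a$, and GCH holds on $[\kappa_a,\rho_a]$. By (b), the same is true in $V[G]$. Now use (a), and the size and chain condition of $\PP(b_0,v)$.
\end{proof}

The next proposition produces the ultrafilters. The supercompactness measures do not appear in the forcing; only their projections do. Here the \emph{projection} of a normal fine measure on $P_\lambda(\mu)$ means its image under $x\mapsto x\cap\lambda$.

\begin{proposition}\label{ultra}
Assume GCH. Let $v$ be a limit point, let $\lambda=\kappa_v$, and let $\mu>\lambda$ be regular. Suppose that, for all $n\ge n_0\ge1$, we have $\mu<\lambda^{+(n+4)}$ and $U^n_v$ is the projection of a normal fine measure $S_n$ on $P_\lambda(\mu)$. Let $G$ be generic for $\PP(b_0,v)$, and suppose that $\lambda$ is singular in $V[G]$.

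Then in $V[G]$, for every uniform ultrafilter $E$ over $\cf\lambda$, there is an ultrafilter $D$ over a set of size $\mu$ with $\mu\in K_D$ and $K_D\cap\lambda=K_E$.
\end{proposition}

\begin{proof}
Let $n\ge n_0$, and let $i:V\to M$ be the ultrapower by $S_n$. The forcing $\Col(\lambda^{+(n+4)},{<}i(\lambda))^M$ is $\mu^+$-closed in $V$, and it has at most $\mu^+$ maximal antichains in $M$. The functions $x\mapsto g(x\cap\lambda)$, for $g\in\Gamma_v^n$, represent a directed set of at most $\lambda^+\le\mu$ conditions. So there is an $M$-generic filter in $V$ containing them all. Let $\Gamma_n^*$ be the set of functions on $P_\lambda(\mu)$ representing its members.

Let $Z$ be the set of pairs $(n,x)$ with $n\ge n_0$, $x\in P_\lambda(\mu)^V$, and $x\cap\lambda$ inaccessible in $V$. Then $|Z|=\mu$. Let $\pi(n,x)$ be the successor point $(x\cap\lambda,n)$.

A \emph{test} is a system $\tau\in V$ consisting of sets $Y_n\in S_n$, functions $c_n\in\Gamma^*_n$, and functions $h_z\in\HH_v$ for $z\in Z$. For $z=(n,x)$ with $x\in Y_n$, let $p_z=\langle c_n(x),(v,h_z)\rangle\in\PP(\pi z,v)$. In $V[G]$, put
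\[
X_\tau=\{z=(n,x)\in Z\mid x\in Y_n,\ \pi z\in C,\ p_z\in G^{\pi z}\}.
\]
Any two tests have a common strengthening, so the sets $X_\tau$ form a downward directed family. Let $T=\{a\in C\mid n_a\ge n_0\}$. By Lemma \ref{card}(a), $T$ is cofinal in $C$.

\smallskip
(1) \emph{Each $\pi[X_\tau]$ contains a final segment of $T$.}
\smallskip

Fix $n$, and write $Y_{n,\beta}=\{x\in Y_n\mid x\cap\lambda=\beta\}$. By the genericity of the guide, there is $g_n\in\Gamma_v^n$ such that, for almost all $\beta$, either $g_n(\beta)$ extends $c_n(x)$ for some $x\in Y_{n,\beta}$, or it is incompatible with all of these. Both $c_n$ and $x\mapsto g_n(x\cap\lambda)$ belong to $\Gamma_n^*$, so their values are compatible for $S_n$-almost all $x$. Hence the first alternative holds for $U^n_v$-almost all $\beta$. For such $\beta$ and $a=(\beta,n)$, choose a witness $x$ and put $z(a)=(n,x)$.

By Lemma \ref{H}(a), there is $h\in\HH_v$ which is a diagonal bound of the functions $h_{z(a)}$, indexed by $a$. We may also arrange that each $a\in\dom h$ of position $n\ge n_0$ has $z(a)$ defined and satisfies $h(a)\supseteq g_n(\kappa_a)$. By density, $G$ contains some $p=s\cat(v,h')$ with $h'\le h$. Let $a\in T$ be above $s$, and let $q\in G$ be an extension of $p$ containing $a$. The part of $q$ above $a$ extends $p_{z(a)}$. Thus $z(a)\in X_\tau$, which proves (1).

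\smallskip
(2) \emph{If $\eta<\lambda$ and $f:Z\to\eta$ is in $V[G]$, then for some $\tau$ the value $f(z)$, for $z\in X_\tau$, depends only on $\pi z$.}
\smallskip

Fix a name $\dot f$ for $f$. Let $z=(n,x)$ with $x\cap\lambda>\eta$, and let $a=\pi z$. Consider the conditions $d\in\Col(\rho_a,{<}\lambda)$ for which there are $h_z$ and $\Phi_z$ such that $q=\langle d,(v,h_z)\rangle$ and $\Phi_z$ satisfy Lemma \ref{prikry}(b) for the statements ``$\dot f(z)=\gamma$''. By that lemma they form a dense open set. So there are $c_n\in\Gamma^*_n$ and $Y_n\in S_n$ such that $c_n(x)$ lies in this set for all $x\in Y_n$. Choose corresponding $h_z$ and $\Phi_z$.

Since $a$ is a successor point, the members of $\PP(b_0,a)$ are determined by their stems, which lie in $V_{\kappa_a}$. We may therefore regard $\Phi_z$ as a subset of $V_{x\cap\lambda}$. By normality, we can shrink $Y_n$ so that $\Phi_z=\Phi^n\cap V_{x\cap\lambda}$ for a fixed $\Phi^n\subseteq V_\lambda$. For the resulting test $\tau$ and any $z\in X_\tau$, the value $f(z)$ is determined by $\Phi_z$ and $G_{\pi z}$. Both depend only on $\pi z$. This proves (2).

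\smallskip
Now copy $E$ to a cofinal subset of $T$ of order type $\cf\lambda$. By (1), there is an ultrafilter $D$ over $Z$ containing every $X_\tau$ and every $\pi^{-1}[B]$ with $B\in E$. Then $E$ is a quotient of $D$, and (2) gives $K_D\cap\lambda=K_E$. By fineness, for each $\gamma<\mu$ the set $\{(n,x)\mid\gamma\in x\}$ includes some $X_\tau$. So $(n,x)\mapsto\sup x$ is unbounded in the regular cardinal $\mu$ on each member of $D$, and $\mu\in K_D$.
\end{proof}

It remains to meet the hypothesis of Proposition \ref{ultra} at all limit points, with $\mu$ as far out as we like. We first prepare the ground model.

\begin{lemma}\label{prep}
Assume that GCH holds and that $\kappa$ is extendible. Some forcing extension satisfies GCH and the following.

(a) There are an inaccessible $\Omega$ and an elementary $j:H(\kappa^{+4})\to H(\Omega^{+4})$, with critical point $\kappa$ and $j(\kappa)=\Omega$.

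(b) $\kappa$ is supercompact after any $\kappa^{+4}$-directed closed forcing that forces GCH.
\end{lemma}

\begin{proof}
Let $P_\kappa$ be Laver's Easton support iteration \cite{La}, with one change. An iterand is accepted at the inaccessible stage $\beta$ only if it is forced to be $\beta^{+4}$-directed closed and to force GCH. Laver's argument then gives (b) in $V^{P_\kappa}$.

GCH holds at every stage. To see this, let $\beta$ be a limit of nontrivial stages. Below $\beta$, use the closure of the tails. From $\beta^+$ on, use $|P_\beta|\le\beta^+$. At $\beta$ itself, either $\beta$ is inaccessible and $|P_\beta|=\beta$, or $\beta$ is a singular strong limit and all $\cf\beta$-sequences of ordinals are added at a bounded stage.

Take an elementary $j:V_{\kappa+\omega}\to V_{\Omega+\omega}$ with critical point $\kappa$ and $j(\kappa)=\Omega$. Force with $j(P_\kappa)=P_\kappa*\dot R$. The tail $\dot R$ is $\kappa^{+4}$-directed closed and forces GCH, so (b) persists. It does not change $H(\kappa^{+4})$, and $j$ fixes $P_\kappa$ pointwise. So $j\res H(\kappa^{+4})$ lifts to an embedding as in (a).
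\end{proof}

Let $\alpha_0<\dots<\alpha_{n-1}$ be inaccessible, with $n\ge2$. A normal measure $U$ on $\alpha_0$ is \emph{suitable for} $(\alpha_1,\dots,\alpha_{n-1})$ if
\[
\prod_{i<n-1}\Col(\alpha_i^{+(i+4)},{<}\alpha_{i+1})
\]
forces that $U$ is the projection of a normal fine measure on $P_{\alpha_0}(\alpha_{n-1})$. This product is weakly homogeneous, so it is enough that some condition forces this.

\begin{lemma}\label{top}
In the model of Lemma \ref{prep}, there are a limit point $w$ with $\kappa_w=\kappa$ and a condition in $\PP(b_0,w)$ forcing the following.

(a) If $v\in C$ is a limit point and $a_1,a_2,\dots$ are the next points of $C$, then $U^n_v$ is suitable for $(\kappa_{a_1},\dots,\kappa_{a_{n-1}})$, for all $n\ge2$.

(b) $\kappa$ is regular.
\end{lemma}

\begin{proof}
Let $U^0=U^1=\{X\subseteq\kappa\mid\kappa\in j(X)\}$. Suppose that $n\ge2$ and that $U^1,\dots,U^{n-1}$ have been chosen. Consider any inaccessibles $\kappa<\alpha_1<\dots<\alpha_{n-1}<\Omega$. The corresponding product of collapses is $\kappa^{+4}$-directed closed and forces GCH. It adds no subsets of $P(\kappa)$. So by Lemma \ref{prep}(b), some normal measure on $\kappa$ is suitable for this tuple.

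There are fewer than $\Omega$ normal measures on $\kappa$. Hence one of them is suitable for almost all tuples, with respect to $j(U^1)\times\dots\times j(U^{n-1})$. Call it $U^n$. By normality and countable completeness, there are sets $A_r\in j(U^r)$, for $r\ge1$, such that
\begin{equation}\label{suit}
\text{each $U^n$ is suitable for all increasing tuples in $A_1\times\dots\times A_{n-1}$.}
\end{equation}

Choose an $n$-guide $\Gamma^n$ for each $U^n$. For $\xi<\kappa^{++}$, define recursively
\[
u_\xi=\bigl(\kappa,(U^n,\Gamma^n)_{n<\omega},(W^\zeta)_{\zeta<\xi}\bigr),\qquad
W^\xi=\{X\subseteq V_\kappa\mid u_\xi\in j(X)\}.
\]
The range of the factor map $[f]_{W^\xi}\mapsto j(f)(u_\xi)$ contains $u_\xi$ and all subsets of $\kappa$, so it includes $\kappa^+$. It therefore includes the transitive closure of $u_\xi$, which has size $\kappa^+$. Thus the identity represents $u_\xi$ modulo $W^\xi$. By induction, every $u_\xi$ is a limit point.

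The filters $\bigcap_{\zeta<\xi}W^\zeta$ decrease with $\xi$, and $|P(V_\kappa)|=\kappa^+$. So there is $\xi$ with $0<\xi<\kappa^{++}$ and $\bigcap_{\zeta<\xi}W^\zeta\subseteq W^\xi$. Let $w=u_\xi$.

(a) Let $B$ be the set of limit points $v\in V_\kappa$ for which there are sets $A^v_r\in U^r$ such that each $U^n_v$ is suitable for all increasing tuples in $A^v_1\times\dots\times A^v_{n-1}$. By \eqref{suit}, every $u_\zeta$ belongs to $j(B)$. So $B\in W^\zeta$ for all $\zeta$. Let $A^*_r\in U^r$ be the diagonal intersection of the sets $A^v_r$, for $v\in B$. Take any condition $\langle\emptyset,(w,h)\rangle$ with
\[
\dom h\subseteq B\cup\{(\alpha,r)\mid r\ge1,\ \alpha\in A^*_r\}.
\]
It forces (a), because every point of $C$ other than $b_0$ lies in $\dom h$.

(b) Let $i:V\to M$ be the ultrapower by $W^\xi$, and let $r=s\cat(w,g)$ be any condition. By the choice of $\xi$ we have $w\in\dom i(g)$. Also $i(g)\res V_\kappa=g$. So $r\cat\bar g\le i(r)$, where
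\[
\bar g=\langle i(g)(w),(i(w),i(g))\rangle\in\PP(w,i(w))^M.
\]
Suppose that $p$ forces $\dot f:\eta\to\kappa$ to be cofinal, where $\eta<\kappa$. For each $\gamma<\eta$, take a maximal antichain below $p$ of conditions deciding $\dot f(\gamma)$. This involves at most $\kappa$ conditions. Let $h$ be a diagonal bound of their last functions and that of $p$. Then $\bar h\le\bar g$ for each of these functions $g$.

Hence $p\cat\bar h\le i(p)$. Moreover, for each $\gamma$, every extension of $p\cat\bar h$ is compatible with $i(r)$ for some $r$ in the $\gamma$-th antichain. So $p\cat\bar h$ forces that the range of $i(\dot f)$ is contained in $\kappa$. But $i(p)$ forces it to be cofinal in $i(\kappa)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{Ts}, GCH can be forced while preserving an extendible cardinal. So we may start in the model $V$ of Lemma \ref{prep}. Let $G$ be generic for $\PP(b_0,w)$, below the condition given by Lemma \ref{top}. By Lemmas \ref{card} and \ref{top}(b), $\kappa$ is inaccessible in $V[G]$. Let $N$ be the rank initial segment of $V[G]$ at its first inaccessible cardinal. Then $N$ satisfies ZFC+GCH and has no inaccessible cardinals.

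Let $\lambda$ be singular in $N$. By Lemma \ref{card}, $\lambda=\kappa_v$ for a limit point $v\in C$, and $\lambda^+$ is preserved. In $V$ we have $\lambda^{<\lambda}=\lambda$, so $\square^*_\lambda$ holds there. It therefore holds in $N$. By Theorem \ref{nec}(d), every spectrum in $N$ is admissible.

For the converse we verify the hypothesis of Proposition \ref{sums}. Let $\lambda$ and $v$ be as above, and let $E$ be uniform over $\cf\lambda$. Let $a_0=v$, and let $a_1,a_2,\dots$ be the next points of $C$. Fix $m\ge1$ and put
\[
\mu=\kappa_{a_m},\qquad V'=V[L_{a_0}\times\dots\times L_{a_{m-1}}].
\]
The model $V'$ satisfies GCH and has the same $H(\lambda^{+4})$ as $V$. So in $V'$ the object $v$ is still a limit point, and $\PP(b_0,v)$ is unchanged. The filter $G_v$ is generic over $V'$. The model $V'[G_v]=V[G_{a_m}]$ contains all subsets of $\mu$ that lie in $V[G]$. In both $V'$ and $V[G]$ we have $\mu=\lambda^{+k}$, where $k=\sum_{i<m}(i+5)>m$.

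Let $n\ge k$. By Lemma \ref{top}(a), in $V[L_{a_0}\times\dots\times L_{a_{n-2}}]$ the measure $U_v^n$ is the projection of a normal fine measure on $P_\lambda(\kappa_{a_{n-1}})$. Its image under $x\mapsto x\cap\mu$ is a normal fine measure $S_n$ on $P_\lambda(\mu)$, with the same projection. By Easton's lemma, the collapses $L_{a_i}$ with $i\ge m$ add no sequences of length $<\rho_{a_m}$ to $V'$. Since $2^\mu=\mu^+<\rho_{a_m}$, the measure $S_n$ belongs to $V'$.

Thus Proposition \ref{ultra} applies over $V'$, with $n_0=k$. It gives an ultrafilter $D$ with $\lambda^{+k}\in K_D$ and $K_D\cap\lambda=K_E$. As $V[G]$ has no further subsets of $\mu$, $D$ is an ultrafilter in $N$ with the same spectrum.

By admissibility, $\lambda^{+l}\in K_D$ for all $l\le k$. A quotient of $D$ that is uniform over $\lambda^{+l}$ has an admissible spectrum with maximum $\lambda^{+l}$. So it is as required in Proposition \ref{sums} for $\lambda$, $l$ and $E$. Since $k$ can be made arbitrarily large, every admissible set is a spectrum in $N$.
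\end{proof}

Below $\aleph_{\omega_1}$, Theorems \ref{main} and \ref{nec}(b) combine as follows.

\begin{corollary}\label{countable}
Let $A$ be a nonempty set of countable ordinals. If $\{\aleph_\alpha\mid\alpha\in A\}$ is a spectrum, then $A$ is closed and bounded, contains $0$, and contains $\alpha$ whenever it contains $\alpha+1$. In the model of Theorem \ref{main}, the converse holds for all $A$ simultaneously.
\end{corollary}

The same method shows that the bound in Theorem \ref{nec}(c) cannot be raised.

\begin{proposition}\label{sharp}
Assume that GCH holds and that $\lambda$ is supercompact. In some forcing extension satisfying GCH, there is a uniform ultrafilter over $\aleph_{\omega_1\cdot\omega+\omega_1+1}$ that is not $\omega_1$-decomposable. Its spectrum is not admissible.
\end{proposition}

\begin{proof}
Replace the exponent $n+4$ by $\omega_1+4$ in the definitions of guides and of $\rho_a$, and in Proposition \ref{ultra}. The proofs of Lemmas \ref{H}--\ref{card} and of Proposition \ref{ultra} are unchanged. They use only that $\rho_a$ is a regular cardinal between $\kappa_a^{+4}$ and the next inaccessible, and that its counterpart in the supercompact ultrapower exceeds $\mu$.

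Let $\mu=\lambda^{+(\omega_1+1)}$. Take $v$ with $\kappa_v=\lambda$ and $o(v)=0$, such that every $U^n_v$ is the projection of a normal fine measure on $P_\lambda(\mu)$. Force below a condition $\langle\emptyset,(v,h)\rangle$ with no limit points in $\dom h$. Then $C$ has order type $\omega$, so $\lambda$ becomes $\aleph_{\omega_1\cdot\omega}$ and $\mu$ becomes $\aleph_{\omega_1\cdot\omega+\omega_1+1}$. Proposition \ref{ultra} gives a uniform $D$ over $\mu$ with $K_D\cap\lambda=\{\omega\}$. An admissible set containing $\mu$ would contain $\omega_1$.
\end{proof}

We end with topological spaces and logics, using the terminology of \cite{L1}. Three known results will be applied.
\begin{itemize}
\item[(R)] \cite{L1} For regular $\lambda$, an ultrafilter is $(\lambda,\lambda)$-regular exactly when it is $\lambda$-decomposable. For singular $\lambda$, it is $(\lambda,\lambda)$-regular exactly when it is $\cf\lambda$-decomposable or $\lambda^+$-decomposable.
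\item[(T)] \cite{Ca} A family of spaces is productively $[\lambda,\lambda]$-compact exactly when there is a $(\lambda,\lambda)$-regular ultrafilter $D$ such that all members of the family are $D$-compact.
\item[(L)] \cite{L1} Let $\Lambda$ and $\Sigma$ be sets of infinite cardinals. There is a logic that is $[\lambda,\lambda]$-compact for all $\lambda\in\Lambda$, and $[\mu,\mu]$-compact for no $\mu\in\Sigma$, exactly when for each $\lambda\in\Lambda$ some $(\lambda,\lambda)$-regular ultrafilter is $(\mu,\mu)$-regular for no $\mu\in\Sigma$.
\end{itemize}

The first application is a theorem of ZFC. At cardinals such as $\aleph_{\omega_1}$, it removes one of the two alternatives from the dichotomies of \cite{L1}.

\begin{corollary}\label{app1}
Let $\nu$ be regular, with $\nu<\lambda=\aleph_\nu$. An ultrafilter is $(\lambda,\lambda)$-regular if and only if it is $\nu$-decomposable. A family of topological spaces is productively $[\lambda,\lambda]$-compact if and only if it is productively $[\nu,\nu]$-compact. A logic is $[\lambda,\lambda]$-compact if and only if it is $[\nu,\nu]$-compact.
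\end{corollary}

\begin{proof}
The first statement follows from (R) and Theorem \ref{nec}(a). The other two then follow from (T) and (L).
\end{proof}

\begin{corollary}\label{app2}
In the model of Theorem \ref{main}, the following are equivalent for any sets $\Lambda$ and $\Sigma$ of infinite regular cardinals.

(i) $\Sigma\cap\cl(\lambda)=\emptyset$ for all $\lambda\in\Lambda$.

(ii) Some family of topological spaces is productively $[\lambda,\lambda]$-compact for every $\lambda\in\Lambda$, and productively $[\mu,\mu]$-compact for no $\mu\in\Sigma$.

(iii) Some logic is $[\lambda,\lambda]$-compact for every $\lambda\in\Lambda$, and $[\mu,\mu]$-compact for no $\mu\in\Sigma$.
\end{corollary}

\begin{proof}
In this model $\cl(\lambda)$ is the least spectrum containing $\lambda$. So (R) and (L) give the equivalence of (i) and (iii), while (R) and (T) show that (ii) implies (i).

Assume (i), and consider the cardinals $\mu\in\Sigma$ with their order topologies. The space $\mu$ is not $[\mu,\mu]$-compact. It is $D$-compact whenever $\mu\notin K_D$, since every function into it is then bounded almost everywhere. Apply (T) to ultrafilters with spectra $\cl(\lambda)$, for $\lambda\in\Lambda$, to obtain (ii).
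\end{proof}

\begin{thebibliography}{CFM}

\bibitem[AM]{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem[BM]{BM} S. Ben-David and M. Magidor, \emph{The weak $\square^*$ is really weaker than the full $\square$}, J. Symbolic Logic \textbf{51} (1986), 1029--1033.

\bibitem[Ca]{Ca} X. Caicedo, \emph{The abstract compactness theorem revisited}, in: Logic and Foundations of Mathematics, Kluwer, 1999, 131--141.

\bibitem[CC]{CC} G. V. Chudnovsky and D. V. Chudnovsky, \emph{Regular and descending incomplete ultrafilters}, Soviet Math. Dokl. \textbf{12} (1971), 901--905.

\bibitem[Cu]{Cu} J. Cummings, \emph{A model in which GCH holds at successors but fails at limits}, Trans. Amer. Math. Soc. \textbf{329} (1992), 1--39.

\bibitem[CFM]{CFM} J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

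\bibitem[Do]{Do} H.-D. Donder, \emph{Regularity of ultrafilters and the core model}, Israel J. Math. \textbf{63} (1988), 289--322.

\bibitem[FW]{FW} M. Foreman and W. H. Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. \textbf{133} (1991), 1--35.

\bibitem[Gi]{Gi} M. Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem[JOR]{JOR} S. Jirattikansakul, I. Oren and A. Rinot, \emph{A model for global compactness}, arXiv:2412.13584.

\bibitem[Ka]{Ka} A. Kanamori, \emph{Weakly normal filters and irregular ultrafilters}, Trans. Amer. Math. Soc. \textbf{220} (1976), 393--399.

\bibitem[Ke]{Ke} J. Ketonen, \emph{Strong compactness and other cardinal sins}, Ann. Math. Logic \textbf{5} (1972), 47--76.

\bibitem[KP]{KP} K. Kunen and K. Prikry, \emph{On descendingly incomplete ultrafilters}, J. Symbolic Logic \textbf{36} (1971), 650--652.

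\bibitem[La]{La} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem[L1]{L1} P. Lipparini, \emph{A connection between decomposable ultrafilters and possible cofinalities. II}, arXiv:math/0605022. See also \emph{Decomposable ultrafilters and possible cofinalities}, Notre Dame J. Formal Logic \textbf{49} (2008), 307--312.

\bibitem[L2]{L2} P. Lipparini, \emph{More results on regular ultrafilters in ZFC}, arXiv:0810.5587.

\bibitem[MS]{MS} M. Magidor and S. Shelah, \emph{When does almost free imply free?}, J. Amer. Math. Soc. \textbf{7} (1994), 769--830.

\bibitem[Pr]{Pr} K. Prikry, \emph{On descendingly complete ultrafilters}, in: Cambridge Summer School in Mathematical Logic, Lecture Notes in Math. 337, Springer, 1973, 459--488.

\bibitem[Ra]{Ra} L. B. Radin, \emph{Adding closed cofinal sequences to large cardinals}, Ann. Math. Logic \textbf{22} (1982), 243--261.

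\bibitem[Sh]{Sh} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem[Si]{Si} J. H. Silver, \emph{Indecomposable ultrafilters and $0^\sharp$}, in: Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 357--363.

\bibitem[Ts]{Ts} K. Tsaprounis, \emph{On extendible cardinals and the GCH}, Arch. Math. Logic \textbf{52} (2013), 593--602.

\bibitem[Us]{Us} T. Usuba, \emph{Monotonicity of the ultrafilter number function}, arXiv:2501.14988.

\end{thebibliography}

\end{document}
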